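\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\begin{document}

\begin{center}
\textbf{\Large On the lower bound for the energy of the Kaluza-Klein monopole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that five-dimensional initial data which approach the Kaluza-Klein monopole and obey the dominant energy condition have counterterm energy at least the monopole mass, provided the slice satisfies a Seiberg-Witten condition. The condition holds whenever $b^+=0$. No symmetry, spin structure or maximal slicing is assumed. We determine the simply connected topologies on which the bound always holds. We also find two homeomorphic slices such that the bound holds on one while the energy is unbounded below on the other.
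\end{abstract}

\section{Introduction}

Once an energy has been defined for a gravitating system, one would like to know which configuration minimizes it. For asymptotically Euclidean data the answer is flat space, whatever the topology of the slice \cite{SY,Witten}. With a compact extra dimension this is no longer so: the Kaluza-Klein vacuum shares its asymptotics with bubbles of zero and of arbitrarily negative energy \cite{bubbles}.

The same question arises for the Kaluza-Klein monopole \cite{mono}. Its mass was first found by background subtraction \cite{BD}. Mann and Stelea \cite{MS} recovered the value $E_0=4\pi n^2/G$ from the local counterterm of \cite{LM}, and suggested that such intrinsic energies be used to compare different geometries. Their computation concerns one explicit family of metrics.

On spin slices, Witten's method gives the Bogomolny bound $E\ge E_0$ \cite{GP}; see also \cite{KO} for the mass relative to a hyperk\"ahler metric. Without a spin structure the bound can fail, since the charged Taub-bolt metrics can have negative mass \cite{AKK}. The known positive results for non-spin slices concern Riemannian metrics with additional structure. Minerbe \cite{Min} assumed nonnegative Ricci curvature. Khuri and Wang \cite{KW} obtained a non-sharp bound from an almost free isometric circle action, and Alaee, Khuri and Kunduri \cite{AKK} a sharp comparison for toric metrics. For other asymptotics there are mass formulae in the K\"ahler and almost K\"ahler cases \cite{Kahler}. Most recently Dai \cite{Dai} bounded the mass below in terms of a metric-dependent Dirac capacity, which he showed to vanish for certain toric metrics.

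In this paper we prove the sharp bound for general initial data on a large class of non-spin slices, and show that its validity depends on their smooth structure. We first remove the extrinsic curvature by Jang's equation, following \cite{SY,E13}. We then close up the end, in the spirit of Lohkamp's argument \cite{Loh}. His flat torus is replaced by a Ricci-flat K3 surface, which by a theorem of Foscolo \cite{Fos} can contain an almost exact copy of the monopole. An energy below $E_0$ then contradicts Seiberg-Witten theory.

In the next section we define the energy and state the results. The third section proves the bound and the fourth treats the case of equality. In the fifth section we construct data of arbitrarily negative energy and complete the classification. The last section contains some comments.

\section{The counterterm energy}

The monopole is the spacetime $-dt^2+b$, where $b$ is the Taub-NUT metric on $\mathbb R^4$:
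\begin{equation}
b=V(dr^2+r^2g_{S^2})+V^{-1}\theta^2,\qquad V=1+\frac{2n}{r},\qquad \theta=d\chi-2n\cos\vartheta\,d\varphi .
\end{equation}
Here $\chi$ has period $8\pi n$. We orient by $\theta\wedge dr\wedge{\rm vol}_{S^2}$, so that the three K\"ahler forms of $b$ are self-dual and the self-dual Weyl curvature $\mathcal W^+$ vanishes.

Let $X$ be a closed, connected, oriented smooth four-manifold, and let $M=\mathbb R^4\#X$, with the sum taken in a compact region. By \emph{monopole data on $X$} we mean a smooth metric $g$ and a smooth symmetric tensor $K$ on $M$ with the following properties. For some $\frac12<q<1$, and with $\gamma=g-b$,
\begin{equation}\label{decay}
|\nabla^j\gamma|=O(r^{-q-j})\quad(j\le3),\qquad |\nabla^jK|=O(r^{-1-q-j})\quad(j\le2),
\end{equation}
where norms and derivatives are those of $b$. Moreover the densities
\[
\mu=\tfrac12\left(R+(\tr K)^2-|K|^2\right),\qquad J=\dv\left(K-(\tr K)g\right)
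\]
obey the dominant energy condition $\mu\ge|J|$, and $\mu$ is integrable.

Let $\Sigma_r$ be a level set of $r$, with induced metric $\sigma$, scalar curvature $\mathcal R$, outward normal $\nu$ and mean curvature $H$. For a boundary metric $-dt^2+\sigma$, the stress tensor obtained in \cite{MS} from the counterterm $\sqrt{2\mathcal R}$ has $8\pi G\,T^t_{\ t}=\sqrt{2\mathcal R}-H-\Delta_\sigma\sqrt{2/\mathcal R}$. We therefore define the energy of monopole data by
\begin{equation}\label{E}
E=\lim_{r\to\infty}\frac1{8\pi G}\int_{\Sigma_r}\left(\sqrt{2\mathcal R}-H\right).
\end{equation}
For $g=b$ the integrand is $n/r^2+O(r^{-3})$, which gives $E_0=4\pi n^2/G$. We claim that in general
\begin{equation}\label{flux}
16\pi G\,(E-E_0)=\lim_{r\to\infty}\int_{\Sigma_r}(\dv_b\gamma-d\tr_b\gamma)(\nu).
\end{equation}
The limit on the right exists because $R$ is integrable and, $b$ being Ricci flat,
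\begin{equation}\label{lin}
R=\dv_b(\dv_b\gamma-d\tr_b\gamma)+O(r^{-2-2q}).
\end{equation}

To prove (\ref{flux}), let $\gamma_s$ be the trace of $\gamma$ over the two horizontal directions of $\Sigma_r$, let $\gamma_f$ be its fibre component, and put $\gamma_T=\gamma_s+\gamma_f$. Since $\mathcal R=2r^{-2}+O(r^{-2-q})$, we have $\sqrt{2\mathcal R}=1/r+r\mathcal R/2+O(r^{-1-2q})$. For the metric induced by $b$, the tensor $\frac12\mathcal R\sigma-\Ric_\sigma$ has leading term $r^{-2}$ along the fibre and zero in the other directions. The changes caused by $\gamma$ are therefore
\[
\delta\!\int\sqrt{2\mathcal R}=\int\frac{\gamma_T+\gamma_f}{2r},\qquad
\delta\!\int H=\int\left(\frac12\partial_\nu\gamma_T+\frac{\gamma_T-\gamma_{\nu\nu}}{r}\right),
\]
up to errors $O(r^{1-2q})+O(r^{-q})$. Their difference is one half of $\int(2\gamma_{\nu\nu}/r-\gamma_s/r-\partial_\nu\gamma_T)$. To the same accuracy, this last integral is the flux in (\ref{flux}).

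Our hypothesis on $X$ involves the Seiberg-Witten equations \cite{SW} on a closed four-manifold $Z$ with a spin$^c$ structure of first Chern class $c$:
\begin{equation}\label{SW}
D_A\psi=0,\qquad F^+=\mathfrak q(\psi)+\eta .
\end{equation}
Here $F=iF_A$ is a real closed two-form in the class $2\pi c$, and $\eta$ is a given self-dual form. The quadratic term is normalized so that $|\mathfrak q(\psi)|^2=|\psi|^4/8$, and so that solutions obey
\begin{equation}\label{Weitz}
-2\Delta|\psi|^2+4|\nabla_A\psi|^2+R|\psi|^2+|\psi|^4\le C_0|\eta||\psi|^2
\end{equation}
with a universal constant $C_0$. We call $Z$ \emph{admissible} if, for some spin$^c$ structure, (\ref{SW}) has a solution for every metric and every $\eta$.

A nonzero Seiberg-Witten or Bauer-Furuta invariant implies admissibility \cite{BF}. By Bauer's connected sum theorem and Taubes' theorem \cite{BF,Taubes}, the Bauer-Furuta invariant is nonzero for a sum of one, two or three closed symplectic four-manifolds, each with $b_1=0$ and $b^+\equiv3 \pmod 4$. It remains nonzero after taking the sum with any closed oriented four-manifold with $b^+=0$ \cite{IL}. The K3 surface is one such symplectic manifold.

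\begin{theorem}\label{T1}
If $K3\#X$ is admissible, then all monopole data on $X$ satisfy $E\ge E_0$. If $E=E_0$ and $\tr K=O(r^{-1-p})$ for some $p>1$, then $(M,g,K)$ is a spacelike slice of the Kaluza-Klein monopole.

The hypothesis holds when $b^+(X)=0$. It also holds for the sum of such a manifold with one or two closed symplectic four-manifolds having $b_1=0$ and $b^+\equiv3\pmod4$.
\end{theorem}

The trace condition in the equality case is the usual one for an end of this growth \cite{E13}. In the next two statements homeomorphisms preserve orientation.

\begin{theorem}\label{T2}
Let $X$ be simply connected. The bound $E\ge E_0$ holds for all monopole data on all smooth manifolds homeomorphic to $X$ if and only if the intersection form of $X$ is even or negative definite. In every other case, some manifold homeomorphic to $X$ carries time-symmetric vacuum monopole data of arbitrarily negative energy.
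\end{theorem}

\begin{corollary}\label{C3}
The manifolds $K3\#\CPb$ and $3\CP\#20\CPb$ are homeomorphic, and both carry monopole data. On the first all such data have $E\ge E_0$. On the second $E$ is unbounded below.
\end{corollary}

\section{The mass bound for the Kaluza-Klein monopole}

We work in the compact region $D\subset M$ bounded by $\Sigma_{4\lambda}$, with $\lambda$ large. Unless stated otherwise, constants are independent of $\lambda$, and $o(1)$ refers to $\lambda\to\infty$.

\subsection{Removing the extrinsic curvature}

We first make the energy condition strict on $D$. Since $D$ is connected and has a boundary, it carries a function $s$ without critical points. Put $\Phi=1-\epsilon e^{ks}$. The data $(\Phi^2g,\Phi K)$ have densities $\mu',J'$ with
\[
\Phi^2(\mu'-|J'|)\ge\mu-|J|-3\Phi^{-1}\left(\Delta\Phi+|K||\nabla\Phi|\right).
\]
For large $k$ the last bracket is negative on $D$. We then take $\epsilon$ so small that $\Phi-1$ and its derivatives of order at most $\lambda$ are smaller than $\lambda^{-5}$. The bounds (\ref{decay}), and any bound on $\tr K$, persist with uniform constants, and the flux through $\Sigma_\lambda$ changes by $o(1)$. We keep the notation $(g,K)$ for the new data, which satisfy $\mu-|J|\ge\delta_\lambda>0$ on $D$.

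For a function $f$ set
\[
W=\sqrt{1+|\nabla f|^2},\quad w=\frac{\nabla f}{W},\quad h=\frac{\nabla^2f}{W},\quad \mathcal J(f)=(g^{ij}-w^iw^j)(h_{ij}-K_{ij}).
\]
We use three facts about Jang's equation $\mathcal J(f)=0$. They are due to Schoen and Yau \cite{SY}, and in dimensions up to seven to Eichmair; see \cite[Lemmas 2.1--2.3]{E09} and \cite[Propositions 6, 7]{E13}. The last two are local in nature.
\begin{itemize}
\item[(a)] If $H>|\tr_{\partial D}K|$ on $\partial D$, then for small $\tau>0$ the equation $\mathcal J(f_\tau)=\tau f_\tau$ has a solution vanishing on $\partial D$.
\item[(b)] Along a sequence $\tau\to0$ the graphs of $f_\tau$ converge, over the interior of $D$, to a smooth hypersurface. Each component is a vertical cylinder or the graph of a solution of $\mathcal J(f)=0$. Where the domain of such a graph has boundary inside $D$, the graph is smoothly asymptotic to half-cylinders over closed hypersurfaces.
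\item[(c)] The curvature of the limit hypersurface and its derivatives are locally bounded in terms of the local geometry of $(g,K)$. Bounded solutions satisfy an interior gradient estimate.
\end{itemize}
The hypothesis of (a) holds for large $\lambda$, since $H=2/r+O(r^{-1-q})$.

To control the solution in the end we adapt the barrier of \cite{SY}. Suppose that $\tr K=O(r^{-1-p})$, where either $p=q$, which is always allowed, or $1<p<2$. Put
\[
\kappa=(r_1/r)^p,\qquad \beta(r)=\int_r^{4\lambda}\frac{\kappa}{\sqrt{1-\kappa^2}}\,dr'\qquad(r_1\le r\le4\lambda).
\]
For $f=\beta$ we have $w=-\kappa\nabla r\,[1+\kappa^2(|\nabla r|^2-1)]^{-1/2}$. Hence
\[
\dv w=-\left(2-p+O(r^{-q})\right)\frac\kappa r,\qquad |\tr K-K(w,w)|\le C\left(r_1^{-p}+r^{-q}\right)\frac\kappa r .
\]
For a fixed large $r_1$ it follows that $\mathcal J(\beta)<0<\mathcal J(-\beta)$. Since $\beta'\to-\infty$ as $r\to r_1$, the functions $\pm f_\tau-\beta$ cannot attain their maxima over $r_1\le r\le4\lambda$ at $r=r_1$. The maximum principle therefore gives $|f_\tau|\le\beta$ there.

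By (b) and (c) we obtain a solution $f$ of Jang's equation on a connected domain $\Omega\supset\{r_1<r<4\lambda\}$, with $|f|\le\beta$ on that shell. The metric $\bar g=g+df^2$ has finitely many asymptotically cylindrical ends, possibly none, over the inner boundary of $\Omega$. Moreover
\begin{equation}\label{fest}
|\nabla^jf|\le Cr^{1-q-j}\qquad(j\le3).
\end{equation}
This holds on $\lambda/2\le r\le3\lambda$ when $p=q$, and on all of $2r_1\le r\le3\lambda$ when $p>1$.

Indeed, the case $j=0$ follows from the size of $\beta$. For the others, unwrap the circle over a ball of radius $r/10$ in the base, and rescale lengths and $f$ by $1/r$. The rescaled metric is $C^3$-close to the Euclidean one, the rescaled $K$ is $O(r^{-q})$ in $C^2$, and the rescaled $f$ is $O(r^{-q})$. The gradient estimate makes the equation uniformly elliptic. The interior H\"older estimate for the gradient and the Schauder estimates then give (\ref{fest}).

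Finally, let $\xi_i=w^j(h_{ij}-K_{ij})$. The Schoen-Yau identity \cite[Proposition 9]{E13} reads
\begin{equation}\label{SYid}
U:=R_{\bar g}+2\dv_{\bar g}\xi-2|\xi|^2_{\bar g}=2\left(\mu-J(w)\right)+|h-K|^2_{\bar g}\ \ge\ 2\delta_\lambda .
\end{equation}

\subsection{Closing the end}

Foscolo \cite{Fos} proved that any collection of eight $D_{m_j}$ and some $A_{k_i-1}$ hyperk\"ahler ALF spaces with $\sum m_j+\sum k_i=16$ occurs as the set of bubbles of a sequence of hyperk\"ahler metrics on K3. The rescaled metrics converge to the bubbles smoothly on compact sets. Taub-NUT space is the $A_0$ space.

We may therefore choose a Ricci-flat metric $g_{K3}$ on K3 and an embedding of the ball $\{r\le3\lambda\}\subset\mathbb R^4$ on which $\|g_{K3}-b\|_{C^2}\le\lambda^{-4}$. We can also arrange two disjoint such balls. The embeddings preserve orientation, since both metrics have $\mathcal W^+=0$ while $\mathcal W^-(b)\neq0$.

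Remove $\{r<2\lambda\}$ from K3 and attach the part of $\Omega$ enclosed by $\Sigma_{2\lambda}$. The result is a connected open subset $N$ of $Z=K3\#X$. It consists of three pieces: the part $N_{\rm in}$ of $\Omega$ enclosed by $\Sigma_\lambda$, the annulus $\mathcal A=\{\lambda\le r\le2\lambda\}$, and K3 minus a ball. In particular $b^+(N)\ge3$.

We give $N$ the metric $\bar g$ on $N_{\rm in}$, the metric $g_{K3}$ on the K3 piece, and
\[
b+\zeta_1(\bar g-b)+\zeta_2(g_{K3}-b)\qquad\text{on }\mathcal A .
\]
Here $\zeta_1,\zeta_2$ are fixed cutoff functions of $r/\lambda$ with disjoint supports, equal to one near $r=\lambda$ and near $r=2\lambda$ respectively. We replace $\xi$ by $\zeta_1\xi$ on $\mathcal A$ and by zero beyond. We define $U$ on all of $N$ by the first equality in (\ref{SYid}), so that $U=0$ on the K3 piece.

For compactly supported $u$, integrating by parts and completing a square gives
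\begin{equation}\label{Q}
Q(u):=\int_N\left(4|\nabla u|^2+Ru^2\right)\ \ge\ \int_N\left(2|\nabla u|^2+Uu^2\right).
\end{equation}
We now estimate the contribution of $\mathcal A$. By (\ref{fest}), $df^2$ is $O(\lambda^{-2q})$ and $\xi$ is $O(\lambda^{-1-2q})$ there, and each of the derivatives we need gains a factor $\lambda^{-1}$. The volume of $\mathcal A$ is of order $\lambda^3$. Applying (\ref{lin}) to the glued metric and using (\ref{flux}) on the inner boundary, we find
\begin{equation}\label{U}
|U|\le C\lambda^{-2-q}\ \text{ on }\mathcal A,\qquad \int_{\mathcal A}U=16\pi G\,(E_0-E)+o(1).
\end{equation}

Let $\bar u$ be the mean of $u$ over $\mathcal A$ for the measure $r^2dr\,{\rm vol}_{S^2}\,d\chi$, and put $v=u-\bar u$. Then
\[
\|v\|\le C\lambda\|\nabla u\|\qquad\text{in }L^2(\mathcal A).
\]
To see this, compare $u$ with its average over the fibres, which have bounded length. Averaging commutes with horizontal derivatives, so the Euclidean Poincar\'e inequality applies to the average. Consequently
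\[
\left|2\bar u\int_{\mathcal A}Uv\right|\le C\lambda^{\frac12-q}|\bar u|\,\|\nabla u\|,\qquad
\left|\int_{\mathcal A}Uv^2\right|\le C\lambda^{-q}\|\nabla u\|^2 .
\]
Since $q>\frac12$, these terms can be absorbed, and $\int_{\mathcal A}(|\nabla u|^2+Uu^2)\ge(\int_{\mathcal A}U-o(1))\bar u^2$. Inserting this in (\ref{Q}) we obtain our main inequality:
\begin{equation}\label{main}
Q(u)\ge\int_N|\nabla u|^2+\int_{N_{\rm in}}\left(|\nabla u|^2+Uu^2\right)+\left(16\pi G\,(E_0-E)-o(1)\right)\bar u^2 .
\end{equation}

We call $Q$ \emph{coercive} if $Q(u)\ge c_0\int_N(|\nabla u|^2+u^2)$ for some $c_0>0$, which may depend on $\lambda$. If $E<E_0$, then $Q$ is coercive for large $\lambda$. This follows from (\ref{main}), from $U\ge2\delta_\lambda$ on $N_{\rm in}$, and from the Poincar\'e inequality on the compact connected union of the other two pieces.

\subsection{The Seiberg-Witten obstruction}\label{obs}

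The inequality in Theorem \ref{T1} now follows from this statement: \emph{if $Z$ is admissible, then $Q$ is not coercive.} We prove it by stretching the necks, a standard device in gauge theory \cite{SW}.

Suppose that $Q$ is coercive. A $C^2$-small change of the metric far along the ends preserves this property. We may thus assume that $N=N_0\cup(Y\times[0,\infty))$, where $N_0\subset Z$ is compact with boundary $Y$ and the metric on the cylinder is a product. Let $t$ be the coordinate along the cylinder, extended by zero to $N_0$.

Fix any metric on $Z\setminus N_0$ that is the same product near $Y$. Inserting the neck $Y\times[0,T]$ gives a family of Riemannian manifolds $Z_T$ diffeomorphic to $Z$. If $Y$ is empty, then $N=Z$ and the argument below applies without cutoffs.

Let $\eta$ be a self-dual form supported in $N_0$ with $C_0|\eta|\le c_0/2$, and let $(A,\psi)$ solve (\ref{SW}) on $Z_T$. By (\ref{Weitz}) and the maximum principle, $|\psi|$ is bounded independently of $T$. Multiply (\ref{Weitz}) by $\zeta^2$, where $\zeta$ is Lipschitz and supported in $\{t\le T\}\subset N$. Integration and Kato's inequality give
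\[
Q(\zeta|\psi|)\le4\int|\nabla\zeta|^2|\psi|^2+\frac{c_0}2\int\zeta^2|\psi|^2,
\]
and hence
\[
\frac{c_0}2\int\zeta^2|\psi|^2\le4\int|\nabla\zeta|^2|\psi|^2 .
\]
Cutting off over $T-1\le t\le T$ shows that $\int_{Z_T}|\psi|^2$ is bounded. Cutting off linearly over $T/2\le t\le T$ then shows that
\begin{equation}\label{psi}
\int_{t\le T/2}|\psi|^2\le CT^{-2}.
\end{equation}
The first bound controls $F^+$ in $L^2(Z_T)$. Since $\|F^+\|^2-\|F^-\|^2=4\pi^2c^2$, all of $F$ is bounded in $L^2(Z_T)$.

On a manifold with cylindrical ends, the $L^2$ harmonic forms decay exponentially and represent the image of compactly supported cohomology \cite{APS}. As $b^+(N)>0$, there is a nonzero self-dual $L^2$ harmonic form $\omega$ on $N$. On the cylinder we have $\omega=d\alpha$, where $\alpha=-\int_t^\infty\iota_{\partial_t}\omega$ also decays exponentially.

Put $\omega_T=\omega-d(\zeta_T\alpha)$, where $\zeta_T$ rises from zero to one over $T/2-1\le t\le T/2$. This closed form is supported in $\{t\le T/2\}$, and its compactly supported class does not depend on $T$. It differs in $L^2$ from the restriction of $\omega$ to that set by an exponentially small amount. Using (\ref{SW}) and (\ref{psi}), we obtain, as $T\to\infty$,
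\[
2\pi\,c\cdot[\omega_T]=\int F\wedge\omega_T=\int_{t\le T/2}\langle F^+,\omega\rangle+o(1)=\int\langle\eta,\omega\rangle+o(1).
\]
The left side depends on neither $T$ nor $\eta$. However, $\int\langle\eta,\omega\rangle$ vanishes for $\eta=0$, and is positive when $\eta$ is $\omega$ times a suitable small bump function. This contradiction proves $E\ge E_0$.

\subsection{Spin slices}\label{spin}

For Theorem \ref{T2} we also need the known bound \cite{GP} for spin $X$. It follows from the same construction, under our asymptotic conditions.

Suppose $E<E_0$, and attach $j=1$ or $j=2$ identical copies of $\Omega$ at the two Taub-NUT regions of K3. This gives spin manifolds $N_j$ with coercive $Q$, whose ends we make exactly cylindrical in the same way on each copy. By the Lichnerowicz formula and Kato's inequality, the Dirac operator of $N_j$ is invertible and so has index zero.

By \cite{APS}, the index is $-\sign(N_j)/8$ plus a sum of terms that depend only on the metrics and spin structures of the ends. It therefore equals $2+ja$, with $a$ independent of $j$. This cannot vanish for both $j=1$ and $j=2$.

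\section{The case of equality}

Assume now that $Z$ is admissible, that $E=E_0$, and that $\tr K=O(r^{-1-p})$, where we may take $1<p<2$. Write $f_\lambda$ for the solutions found above. By (\ref{fest}), along a sequence $\lambda\to\infty$ they converge smoothly on compact subsets of $\{r>2r_1\}$. The limit $f$ solves Jang's equation for the original data.

Suppose that this convergence holds on a connected open set $\mathcal O\supset\{r>2r_1\}$. If $B$ is a ball with closure in $\mathcal O$ and $u_B$ is the mean of $u$ over $B$, then
\begin{equation}\label{trans}
\bar u^2\le C\left(\int_N|\nabla u|^2+u_B^2\right),
\end{equation}
with $C$ independent of $\lambda$. Indeed, the average $a(r)$ of $u$ over $\Sigma_r$ satisfies $a'(r)^2\le Cr^{-2}\int_{\Sigma_r}|\nabla u|^2$, and $r^{-2}$ is integrable at infinity. Hence $|\bar u-a(r)|\le C\|\nabla u\|$ for $3r_1\le r\le4r_1$. The Poincar\'e inequality on a fixed connected domain in $\mathcal O$ containing this shell and $B$ gives (\ref{trans}).

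We claim that the limit of $U$, which is nonnegative by (\ref{SYid}), vanishes on $\mathcal O$. Otherwise there are a ball $B$ and a constant $c_1>0$, both independent of $\lambda$, with
\[
\int_{N_{\rm in}}Uu^2\ge c_1u_B^2+\delta_\lambda\int_{N_{\rm in}}u^2 .
\]
By (\ref{trans}) the term $o(1)\bar u^2$ in (\ref{main}) can then be absorbed. Thus $Q$ is coercive for large $\lambda$, contrary to Section \ref{obs}.

It follows that $\nabla^2f=WK$ on $\mathcal O$, and so $|\nabla\log W|\le|K|$. This bounds $|\nabla f|$ in advance along any given path in $M$ that starts in the end. By (c), a bound on $|\nabla f_\lambda|$ at one point implies that $f_\lambda$ is defined, with uniformly bounded derivatives, on a ball of uniform radius about that point. Passing to subsequences, we can therefore enlarge $\mathcal O$ along the path in steps of fixed length. A diagonal argument gives $\mathcal O=M$.

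We now have $h=K$, $\xi=0$ and $U=0$ everywhere. The metric $\bar g=g+df^2$ is thus complete and scalar flat. By (\ref{fest}) it satisfies (\ref{decay}) up to two derivatives, which is all we need below, and it has energy $E_0$. The equation $\nabla^2f=WK$ says that $(M,g,K)$ is the slice $t=f$ of the spacetime $-dt^2+\bar g$. It remains to show that $\bar g$ is Taub-NUT.

First, $\bar g$ is Ricci flat. If not, choose a bump function $\zeta\ge0$ supported in a ball $B$ with $\zeta\Ric\ne0$, and consider $g_\epsilon=\bar g-\epsilon\zeta\Ric$. Its scalar curvature is supported in $B$, has size $O(\epsilon)$, and has integral $\epsilon\int\zeta|\Ric|^2+O(\epsilon^2)$. For a fixed small $\epsilon>0$, the Poincar\'e inequality on $B$ gives $\int_B(|\nabla u|^2+Ru^2)\ge c_2u_B^2$ with $c_2>0$. Now glue $g_\epsilon$ to K3 as before, with $\xi=0$ and $N=Z$. By (\ref{main}) and (\ref{trans}), $Q$ is coercive for large $\lambda$, which is again a contradiction.

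Next, glue $\bar g$ itself to K3. The resulting metrics on $Z$ are Ricci flat outside $\mathcal A$ and have curvature $O(\lambda^{-2-q})$ on $\mathcal A$. Hence $\int_Z|\Ric|^2\to0$. We use the curvature estimates of \cite{SW}. For a solution with $\eta=0$, integrating (\ref{Weitz}) gives $\int|\psi|^4\le\int R^2$, so that
\[
4\pi^2c^2\le\|F^+\|^2\le\frac18\int_ZR^2\longrightarrow0 .
\]
Thus $c^2\le0$. Since $b^+(Z)>0$, for generic $\eta$ the moduli space is a manifold of dimension $\frac14(c^2-2e(Z)-3\sign(Z))$, where $e$ is the Euler number. It is nonempty, so $2e(Z)+3\sign(Z)\le c^2\le0$. On the other hand
\[
2e(Z)+3\sign(Z)=\frac1{4\pi^2}\int_Z\left(2|\mathcal W^+|^2+\frac{R^2}{24}-\frac12|\Ric_0|^2\right),
\]
where $\Ric_0$ is the trace-free Ricci tensor. Letting $\lambda\to\infty$ shows that $\mathcal W^+(\bar g)=0$.

The end of $M$ is simply connected. If $M$ were not, its universal cover would have at least two ends. By the Cheeger-Gromoll theorem the cover would then be the product of a line with a compact manifold, which is impossible with cubic volume growth. So $M$ is simply connected, and its bundle of self-dual forms, which is flat, has a parallel frame. Hence $\bar g$ is hyperk\"ahler.

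A complete hyperk\"ahler four-manifold with cubic volume growth and faster than quadratic curvature decay is either flat $\mathbb R^3\times S^1$, or multi-Taub-NUT, or ALF of dihedral type \cite{class}. Among these, only Taub-NUT has a simply connected end. Its parameter is fixed by the volume growth and so equals $n$. This completes the proof of Theorem \ref{T1}.

\section{Slices with energy unbounded below}

We use the radial coordinate $\rho=r+n$ of \cite{MS} and consider the metrics
\begin{equation}\label{family}
g_P=\frac{P(\rho)}{\rho^2-n^2}\,\theta^2+\frac{\rho^2-n^2}{P(\rho)}\,d\rho^2+(\rho^2-n^2)\,g_{S^2},\qquad R=\frac{2-P''}{\rho^2-n^2}.
\end{equation}
If $P=\rho^2-2m\rho+{\rm const}$ for large $\rho$, then (\ref{decay}) holds, and (\ref{E}) gives $E=4\pi mn/G$.

The metric closes smoothly on a bolt at $\rho_+>n$ when $P(\rho_+)=0$ and $P'(\rho_+)=(\rho_+^2-n^2)/2n$. Take $P''=2-\varpi$, where $0\le\varpi\le1$ is a bump function supported in $\rho>\rho_+$. Then $P>0$ for $\rho>\rho_+$, the scalar curvature is nonnegative, and
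\begin{equation}\label{m}
m=\rho_+-\frac{\rho_+^2-n^2}{4n}+\frac12\int\varpi\,d\rho .
\end{equation}
For $\varpi=0$ these are the charged Taub-bolt metrics considered in \cite{AKK}.\footnote{The Ricci-flat bolt has $\rho_+=2n$, so that $m=5n/4$ and $E=5\pi n^2/G$. The value $m=5n/2$ quoted in \cite{MS} is the coefficient $2m$ of its metric function.} Clearly $E\to-\infty$ as $\rho_+\to\infty$ with $\int\varpi$ bounded.

The underlying manifold is a plane bundle over $S^2$ with end $S^3\times\mathbb R$, so $X$ is $\CP$ or $\CPb$. To fix the orientation, let $\zeta(\rho)$ equal one near the bolt and zero far out. The compactly supported closed form $d(\zeta\theta)$ has square $-2n(\zeta^2)'\,\theta\wedge d\rho\wedge{\rm vol}_{S^2}$, whose integral is positive. Thus $X=\CP$.

Now let $X'$ be any closed oriented four-manifold of positive scalar curvature. Take $\varpi\neq0$ and form the connected sum with $X'$ at a point where $R>0$. By \cite{GL} this can be done keeping $R\ge0$ and leaving the end unchanged. We obtain time-symmetric monopole data $g$ on $\CP\#X'$ with the mass parameter (\ref{m}).

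To make these data vacuum, solve $6\Delta u=Ru$ with $u\to1$ at infinity. The solutions of the Dirichlet problems $u=1$ on large $\Sigma_r$ satisfy $0<u\le1$. They also satisfy $1-u\le Cr^{-q}$, because $r^{-q}$ is superharmonic far out and $R$ has compact support. A subsequence converges to a positive solution, whose derivatives decay by the rescaling used for (\ref{fest}). The metric $u^2g$ is scalar flat, and by (\ref{flux}) its energy is lower than that of $g$ by $(16\pi G)^{-1}\int Ru$. The vacuum energy on $\CP\#X'$ is therefore unbounded below.

We can now prove Theorem \ref{T2}. If the intersection form of the simply connected manifold $X$ is even, every smooth manifold homeomorphic to $X$ is spin, and Section \ref{spin} applies. If the form is negative definite, Theorem \ref{T1} applies. Otherwise it is odd with $b^+>0$. By the theorems of Donaldson and Freedman \cite{DF}, $X$ is then homeomorphic to $b^+\CP\#b^-\CPb$. This manifold has the form $\CP\#X'$ with $X'$ of positive scalar curvature \cite{GL}, and the theorem follows.

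The two manifolds in Corollary \ref{C3} are simply connected and have odd forms with $b^+=3$ and $b^-=20$, so they are homeomorphic. Theorem \ref{T1} applies to the first and the construction above to the second. It remains to check that monopole data exist on the first. In fact they exist on every $X$.

In (\ref{family}) take $P$ equal to a small constant $\epsilon$ on $2n\le\rho\le3n$. Continue it outwards with $0\le P''\le2$, and with $P''=2$ for large $\rho$. The shell $2n\le\rho\le3n$ has $R/2\ge1/8n^2$, and its length tends to infinity as $\epsilon\to0$. Extend the metric arbitrarily over the interior of $M$, and put $K=yg$ for a function $y$. The dominant energy condition becomes
\[
\tfrac12R+6y^2\ge3|\nabla y| .
\]
It holds in the interior if $y$ is a sufficiently large constant there. Since $\int_0^\infty3\,dy/(1/8n^2+6y^2)$ is finite, $y$ can be lowered smoothly from any constant to zero across the shell without violating the condition, once $\epsilon$ is small. This gives the required data.

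\section{Discussion}

The counterterm assigns an energy to every slice with the asymptotics of the Kaluza-Klein monopole, so slices of different topology can be compared. We have shown that the monopole minimizes this energy on a large class of them, including non-spin slices with arbitrary fundamental group and general extrinsic curvature. Among simply connected topologies, the bound can fail exactly when the intersection form is odd and has a positive direction.

The two orientations of $\CP$ illustrate the mechanism. Both are non-spin, but only the bubble with positive self-intersection lowers the energy below $E_0$. For time-symmetric data, (\ref{main}) shows that $E<E_0$ forces $K3\#X$ to admit a metric of positive scalar curvature. This is possible for $K3\#\CP$ and impossible for $K3\#\CPb$. Corollary \ref{C3} shows that no condition on the homeomorphism type alone can decide, for every smooth slice, whether the bound holds.

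Several questions are not settled here. We have treated unit magnetic charge only, and our bound does not include the linear momentum or the electric charge, both of which enter the spinorial inequality \cite{GP}. We do not know whether the trace condition in the equality case can be dropped. Finally, there are smooth manifolds $X$ to which neither the bound nor the negative energy construction applies, and it would be interesting to know whether the infimum of the energy can ever be finite and smaller than $E_0$.

\end{document}
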